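\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fk}[1]{|#1\rangle\langle #1|}

\begin{document}

\title[The one-atom maser at every temperature]{Purification and loss of memory for the one-atom maser at every temperature}
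\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the atoms crossing a one-atom maser are measured, the state of the cavity follows a Markov chain called a quantum trajectory. For a non-resonant cavity and an inverse temperature $\beta>0$, Benoist, Bruneau and Pellegrini proved that this chain purifies and converges in law to its unique invariant probability measure. We treat every $\beta\in\R$, including the range $\beta\le0$ where no invariant state exists, and we obtain rates. The chain has, up to a factor, a unique invariant measure with finite vacuum weight. Any two initial laws merge in the Wasserstein metric, at rate $t^{-5/6}$ if the initial photon number is bounded. From every initial state, the trajectory is almost surely eventually within $\exp(-ct^{1/3})$ of a Fock state. No Diophantine condition is needed, and both exponents are optimal. For resonant cavities we give a necessary and sufficient condition for the qualitative statements to persist.
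\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum system can be monitored by letting it interact with a sequence of probes and measuring each probe afterwards. Conditioned on the outcomes, its state evolves as a Markov chain, the quantum trajectory. In the one-atom maser \cite{MWM85,FJM86} the system is a mode of the electromagnetic field in a cavity, and the probes are two-level atoms sent through it one by one. Two questions arise at large times: whether the state becomes pure, and whether its law forgets the initial condition.

In finite dimension the answers are well understood. Maassen and K\"ummerer \cite{MK06} showed that purification takes place unless there is a dark subspace. Under an additional irreducibility assumption, uniqueness of the invariant probability measure and geometric convergence were proved in \cite{BFPP19}. See \cite{BAGG26} for recent work on the exponential rate of purification. In infinite dimension the dark subspace criterion fails. Girotti and Vitale \cite{GV25} constructed weighted shifts without dark subspaces whose trajectories escape to infinity and never purify. They also showed that a failure of purification requires a sequence of asymptotically dark subspaces.

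For the maser, the averaged dynamics was analysed by Bruneau and Pillet \cite{BP09} and by Bruneau \cite{Bru14}. The trajectory itself is the subject of the paper \cite{BBP24} by Benoist, Bruneau and Pellegrini, which is our starting point. They assume that there is no Rabi resonance and that the atoms have inverse temperature $\beta>0$. They prove that the trajectory approaches the Fock states and that its law converges to a unique invariant probability measure. No rate is given. The argument needs $\beta>0$, because it uses the invariant Gibbs state, the mixing theorem of \cite{Bru14}, and the recurrence of the photon number.

For $\beta\le 0$ there is no invariant state. For $\beta<0$, that is under the population inversion which makes a maser amplify, the photon number tends to infinity. Neighbouring Fock states then become harder and harder to distinguish, which is the mechanism behind the counterexamples of \cite{GV25}. We show that the conclusions of \cite{BBP24} nevertheless extend to all real $\beta$. The Gibbs measure on Fock states, now of possibly infinite mass, remains the only invariant measure with finite vacuum weight, and any two initial laws merge. We also prove two rates, $t^{-5/6}$ for merging and $\exp(-ct^{1/3})$ for purification. They hold for all temperatures and all non-resonant parameters, and they are attained when $\beta<0$.

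The reduction to a classical birth and death chain and the estimator of the state are taken from \cite{BBP24}. As in the theory of non-demolition measurements \cite{BB11}, purification becomes the problem of identifying the initial photon number from the outcomes. Following Kakutani \cite{Kak48}, we compare two initial photon numbers through the Hellinger affinity of the laws of the outcomes. Here the affinity is the survival probability of a killed reversible chain, and our main task is to bound it uniformly in the two photon numbers. For merging we use Siegmund duality \cite{Sie76} and a pure birth representation in the spirit of \cite{DF90}. For general recurrent chains merging is due to Orey \cite{Ore62}, and rates in the null recurrent case are studied in \cite{CK25}.

With resonances, the obstruction to purification found in \cite{BBP24} is a pair of Rabi sectors with identical transition probabilities. We show that at every temperature this is the only obstruction to the qualitative statements. Whether such sectors can have dimension larger than one was left open in \cite{BBP24}. We exclude this for coupling constants $\xi\le1$. For the remaining, countably many, parameters we exclude it only under Schanuel's conjecture.

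Section~\ref{sec:model} presents the model and the main results. Purification is proved in Section~\ref{sec:pur}, and the statements on the law of the trajectory in Section~\ref{sec:inv}. Section~\ref{sec:opt} shows that the exponents are optimal, and Section~\ref{sec:res} deals with resonances.

\section{The model and the main results}\label{sec:model}

\subsection{The cavity and the measurements}

The cavity has Hilbert space $\ell^2(\N)$, $\N=\{0,1,\dots\}$, with Fock basis $(|n\rangle)_n$, annihilation operator $a$ and number operator $N=a^*a$. We denote by $\cJ_1$ the set of density operators with the trace norm $\|\cdot\|_1$, and we write $\rho(n)=\langle n,\rho\,n\rangle$. The atoms have Bohr frequency $\varepsilon>0$ and inverse temperature $\beta\in\R$. An atom is excited with probability $p=(1+\e^{\beta\varepsilon})^{-1}$, and we set
\[
q=1-p,\qquad \mu_n=(p/q)^n=\e^{-\beta\varepsilon n}.
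\]
Each atom interacts with the field for a time $\tau$ through the Jaynes--Cummings Hamiltonian. Its energy is measured before and after, which gives an outcome in $\cR=\{-,+\}^2$. Let $\xi>0$ and $\eta\ge0$ be the dimensionless coupling and detuning parameters, and put
\[
x_n=\xi n+\eta,\quad \theta_n=\pi\sqrt{x_n},\quad
\mathsf C(n)=\cos\theta_n+i\sqrt\eta\,\frac{\sin\theta_n}{\sqrt{x_n}},\quad
\mathsf S(n)=\sqrt\xi\,\frac{\sin\theta_n}{\sqrt{x_n}}.
\]
The Kraus operators of the four outcomes are \cite{BP09,BBP24}
\begin{align*}
V_{--}&=\sqrt q\,\e^{-i\tau\varepsilon N}\mathsf C(N),& V_{-+}&=\sqrt q\,\e^{-i\tau\varepsilon N}\mathsf S(N+1)a,\\
V_{+-}&=\sqrt p\,\e^{-i\tau\varepsilon N}\mathsf S(N)a^*,& V_{++}&=\sqrt p\,\e^{-i\tau\varepsilon N}\mathsf C(N+1)^*.
\end{align*}
Let $\alpha_0=0$ and $\alpha_n=(1-\eta/x_n)\sin^2\theta_n$ for $n\ge1$. Let $s(+-)=1$, $s(-+)=-1$ and $s(--)=s(++)=0$. We only use that, up to a phase, $V_y|n\rangle=\sqrt{p_y(n)}\,|n+s(y)\rangle$, where
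\begin{equation}\label{eq:py}
p_{--}(n)=q(1-\alpha_n),\quad p_{-+}(n)=q\alpha_n,\quad p_{+-}(n)=p\alpha_{n+1},\quad p_{++}(n)=p(1-\alpha_{n+1}).
\end{equation}
An integer $n\ge1$ is a \emph{Rabi resonance} if $\alpha_n=0$, that is if $x_n$ is a perfect square. The system is \emph{non-resonant} if there is none. This is assumed everywhere except in Section~\ref{sec:res}.

The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $\xi,\eta,p$. We write $u\asymp v$ for $cv\le u\le Cv$.

\subsection{The trajectory}

Let $\Omega$ be the set of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\cR$, with its natural filtration $(\cO_t)_t$. Put
\[
W_t=V_{\omega_t}\cdots V_{\omega_1},\qquad s_t=s(\omega_1)+\dots+s(\omega_t).
\]
For $\rho\in\cJ_1$, the probability $\pp^\rho$ gives mass $\tr(W_t\rho W_t^*)$ to the cylinder $(\omega_1,\dots,\omega_t)$. Under $\pp^\rho$ the quantum trajectory
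\[
\rho_t=\frac{W_t\rho W_t^*}{\tr(W_t\rho W_t^*)}
\]
is a Markov chain on $\cJ_1$, whose kernel we denote by $\Pi$. Its mean is $\cL^t(\rho)$, where $\cL(\rho)=\sum_yV_y\rho V_y^*$.

Write $\pp^n$ for $\pp^{\fk n}$ and let $L_t(n)=\|W_t|n\rangle\|^2$ be the likelihood of $n$. The vectors $W_t|n\rangle$ are mutually orthogonal, so
\begin{equation}\label{eq:bayes}
W_t^*W_t=L_t(N),\qquad \pp^\rho=\sum_n\rho(n)\pp^n,\qquad
\rho_t(n+s_t)=\frac{\rho(n)L_t(n)}{\sum_m\rho(m)L_t(m)}.
\end{equation}
Under $\pp^n$ one has $\rho_t=\fk{X_t}$, where $X_t=n+s_t$ is the birth and death chain with kernel
\[
P(k,k+1)=p\alpha_{k+1},\qquad P(k,k-1)=q\alpha_k,\qquad P(k,k)=1-p\alpha_{k+1}-q\alpha_k.
\]
This chain is reversible with respect to $\mu$.

\subsection{Invariant measure and loss of memory}

For a Borel measure $\nu$ on $\cJ_1$ let $m_\nu(n)=\int\rho(n)\,\dd\nu(\rho)$ be its photon distribution. Let $\cW_1$ be the Wasserstein distance of order one associated with the trace norm.

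\begin{theorem}\label{thm:main}
Assume that the system is non-resonant, and let $\beta\in\R$ be arbitrary.
\begin{enumerate}
\item The measure $\nu_\beta=\sum_n\e^{-\beta\varepsilon n}\delta_{\fk n}$ is $\Pi$-invariant. Every $\Pi$-invariant Borel measure $\nu$ with $m_\nu(0)<\infty$ is a multiple of $\nu_\beta$.
\item For all probability measures $\nu,\nu'$ on $\cJ_1$,
\[
\lim_{t\to\infty}\cW_1(\nu\Pi^t,\nu'\Pi^t)=0.
\]
\item If $m_\nu$ and $m_{\nu'}$ are supported in $\{0,\dots,n\}$, then $\cW_1(\nu\Pi^t,\nu'\Pi^t)\le C_n\,t^{-5/6}$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta>0$, taking for $\nu'$ the normalization of $\nu_\beta$ gives back the main theorem of \cite{BBP24}. Moreover $\|\cL^t(\rho)-\cL^t(\varrho)\|_1\le\cW_1(\delta_\rho\Pi^t,\delta_\varrho\Pi^t)$, so the averaged dynamics also forgets its initial state at every temperature. For $\beta>0$ this is the mixing theorem of \cite{Bru14}, which our proof does not use. That paper also shows that mixing can be arbitrarily slow, so some restriction on the initial laws is necessary in (3).
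\end{remark}

\subsection{Purification}

\begin{theorem}\label{thm:pur}
Assume that the system is non-resonant, and let $\beta\in\R$ be arbitrary. There are a random variable $n_\infty:\Omega\to\N$ and constants $c,C>0$ such that, with $N_t=n_\infty+s_t$, the following holds for every $\rho\in\cJ_1$.
\begin{enumerate}
\item Under $\pp^\rho$, $(N_t)_t$ is a Markov chain with kernel $P$ and initial law $\pp^\rho(n_\infty=n)=\rho(n)$.
\item $\pp^\rho$-almost surely, for all $t$ large enough,
\[
\big\|\rho_t-\fk{N_t}\big\|_1\le\e^{-ct^{1/3}}\qquad\text{and}\qquad
\bigg\|\frac{W_t^*W_t}{\|W_t\|^2}-\fk{n_\infty}\bigg\|\le\e^{-ct^{1/3}},
\]
where $\|\cdot\|$ is the operator norm.
\item For all $t\ge1$,
\[
\E^\rho\big\|\rho_t-\fk{N_t}\big\|_1\le C\e^{-ct^{1/3}}+2\sum_{n>t^{1/3}/3}\rho(n).
\]
\end{enumerate}
\end{theorem}

No moment assumption is made in (2). For thermal and coherent states, the sum in (3) is absorbed by the first term.

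\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:opt}
Assume that the system is non-resonant and that $\beta<0$. Let $\rho$ be a state which is not a Fock state, and choose $n<m$ with $\rho(n)\rho(m)>0$. The constants below may depend on $\rho,n,m$.
\begin{enumerate}
\item If $\xi,\eta\in\Q$, for instance if $\xi=1$ and $\eta=1/2$, then for large $t$
\[
\cW_1\big(\delta_{\fk0}\Pi^t,\delta_{\fk1}\Pi^t\big)\ge c\,t^{-5/6}.
\]
\item If $\xi,\eta\in\Q$, then $\pp^\rho$-almost surely on $\{n_\infty=n\}$ one has $\|\rho_t-\fk{N_t}\|_1\ge\e^{-Ct^{1/3}}$ for large $t$.
\item If $\xi,\eta\in\Q$, and also for every $\eta$ and Lebesgue-almost every $\xi$, one has $\E^\rho\|\rho_t-\fk{N_t}\|_1\ge\e^{-Ct^{1/3}}$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Here is a heuristic for the exponents. The function $n\mapsto\alpha_n$ almost vanishes near points $z_j\asymp j^2$; compare the metastable states of \cite{BP09}. For rational parameters and $\beta<0$, passing $z_j$ takes a time of order $j^2$ and yields an amount of order one of information on $n_\infty$. About $t^{1/3}$ such points are passed by time $t$, and the passage time fluctuates by $(\sum_{j\le t^{1/3}}j^4)^{1/2}\asymp t^{5/6}$. We do not claim that the rates are sharp for $\beta\ge0$.
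\end{remark}

\section{Purification at every temperature}\label{sec:pur}

The Hellinger affinity of $\pp^n$ and $\pp^m$ at time $t$ is
\[
F_t(n,m)=\sum_{\omega_1,\dots,\omega_t}\sqrt{L_t(n)L_t(m)}.
\]
Most of this section is spent on the following estimate.

\begin{proposition}\label{prop:F}
For all $t\ge1$, $n\le t^{1/3}/3$ and $m\ne n$, one has $F_t(n,m)\le C\e^{-ct^{1/3}}$.
\end{proposition}

\subsection{A killed birth and death chain}

Fix $d\ge1$. Constants in this section do not depend on $d$. Write $\alpha_k=\sin^2\phi_k$ with $\phi_k\in[0,\pi/2]$, and set
\[
g_k=\sqrt{\alpha_k\alpha_{k+d}},\qquad \ell_k=1-\cos(\phi_k-\phi_{k+d}),\qquad h_k=q\ell_k+p\ell_{k+1}.
\]
Since $1-g_k-\ell_k=\sqrt{(1-\alpha_k)(1-\alpha_{k+d})}$, we have
\begin{equation}\label{eq:gl}
\tfrac12\alpha_k\le g_k+\ell_k\le1,\qquad
\tfrac13(\phi_k-\phi_{k+d})^2\le\ell_k\le\tfrac12(\phi_k-\phi_{k+d})^2.
\end{equation}
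Define $B(k,k')=\sum_{y:\,k+s(y)=k'}\sqrt{p_y(k)p_y(k+d)}$. By \eqref{eq:py},
\[
B(k,k+1)=pg_{k+1},\qquad B(k,k-1)=qg_k,\qquad \sum_{k'}B(k,k')=1-h_k.
\]
Thus $B$ is the kernel of a birth and death chain, reversible with respect to $\mu$, which is killed at site $k$ with probability $h_k$. Let $\bP_n$ be its law when started at $n$, let $\zeta$ be its lifetime and let $T_M$ be its hitting time of $M$. Expanding the product that defines $L_t$ gives
\begin{equation}\label{eq:FB}
F_t(n,n+d)=B^t\one(n)=\bP_n(\zeta>t).
\end{equation}
The edge joining $k-1$ and $k$ is called \emph{edge $k$}. The killing probability at each of its endpoints is at least $\min(p,q)\ell_k$.

\subsection{Distinguishing two photon numbers}

Let $z_j=(j^2-\eta)/\xi$ for $j\ge1$. If $k$ is large and $j$ is the integer nearest to $\sqrt{x_k}$, then $|\sqrt{x_k}-j|=\xi|k-z_j|/(\sqrt{x_k}+j)$. Hence
\begin{equation}\label{eq:cell}
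k\asymp j^2,\qquad \alpha_k\asymp(k-z_j)^2/k.
\end{equation}
Let $\langle u\rangle$ be the distance from $u$ to $\pi\Z$. Put $r_k=\langle\theta_k\rangle$, $e_k=\eta/x_k$ and $D_k^\pm=\theta_{k+d}\pm\theta_k$. Reducing both angles to $[0,\pi/2]$ shows that
\begin{equation}\label{eq:fold}
|r_k-r_{k+d}|=\min\big(\langle D^-_k\rangle,\langle D^+_k\rangle\big).
\end{equation}
For $k\ge1$ we have $\phi_k=\Phi(r_k,e_k)$, where $\Phi(r,e)=\arcsin(\sqrt{1-e}\,\sin r)$. Since $\sin^2(r_k-\phi_k)\le\sin^2r_k-\sin^2\phi_k\le e_k$,
\begin{equation}\label{eq:rphi}
0\le r_k-\phi_k\le Ck^{-1/2}.
\end{equation}
The first two derivatives of $k\mapsto\theta_k$ have exact orders $k^{-1/2}$ and $k^{-3/2}$. Therefore, for $1\le n\le k\le2n$ and with
\[
\lambda=\frac{d}{(n+d)\sqrt n}\le n^{-1/2},
\]
we have
\begin{equation}\label{eq:incr}
\theta_{k+1}-\theta_k\asymp D^+_{k+1}-D^+_k\asymp n^{-1/2},\qquad
D^-_k-D^-_{k+1}\asymp\lambda,\qquad 0\le e_k-e_{k+d}\le C\lambda n^{-1/2}.
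\end{equation}

\begin{lemma}\label{lem:window}
There are integers $K,n_0$ and a constant $c_0>0$ with the following property. For all $n\ge n_0$ and $d\ge1$, the window $[n,n+K]$ contains an index $k$ such that $\ell_k\ge c/n^2$, and such that $\ell_k\ge c/n$ if $d\le c_0\sqrt n$.
\end{lemma}

\begin{proof}
We first compare $\phi$ with $r$. For $e\le1/2$ one has $\cos^2\Phi=\cos^2r+e\sin^2r$ and
\[
|\partial_e\Phi|=\frac{\sin r}{2\sqrt{1-e}\,\cos\Phi}\le\frac1{\cos r},\qquad
\partial_r\Phi=\frac{\sqrt{1-e}\,\cos r}{\cos\Phi}\ge0.
\]
Moreover $\partial_r\Phi\ge1/2$ when $\cos r\ge\sqrt e$. Suppose that $e_k\le1/2$ and $\cos r_k\ge2\sqrt{e_k}$. As $\cos\frac{r_k+\pi/2}2\ge\frac12\cos r_k$, the inequality $\cos r\ge\sqrt{e_{k+d}}$ holds on at least half of the interval between $r_k$ and $r_{k+d}$. Changing first $e$ and then $r$, we get
\begin{equation}\label{eq:phir}
|\phi_k-\phi_{k+d}|\ge\tfrac14|r_k-r_{k+d}|-\frac{e_k-e_{k+d}}{\cos r_k}.
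\end{equation}

Let $c_1$ be a common lower constant in \eqref{eq:incr}, and let $\Lambda$ be a large number. Choose an integer $K>4\Lambda/c_1+3$. Then choose $n_0\ge K$ so large that, for $n\ge n_0$, one has $e_n\le1/2$ and $\Lambda n^{-1/2}\le1/10$, and each of $\theta,D^+,D^-$ varies by less than $1$ on the window. By \eqref{eq:incr}, the window contains
\begin{itemize}
\item at most $4\Lambda/c_1+1$ indices with $\cos r_k<\Lambda n^{-1/2}$,
\item at most one index with $\langle D^-_k\rangle<c_1\lambda/2$,
\item at most one index with $\langle D^+_k\rangle<c_1n^{-1/2}/2$.
\end{itemize}
Take an index $k$ of none of these types. By \eqref{eq:fold}, $|r_k-r_{k+d}|\ge c_1\lambda/2$. For $\Lambda$ large enough, independently of $n$ and $d$, \eqref{eq:phir} applies and its last term is at most $C\lambda/\Lambda\le c_1\lambda/16$. Hence
\[
|\phi_k-\phi_{k+d}|\ge\tfrac18|r_k-r_{k+d}|.
\]
Choose $c_0$ so that $d\le c_0\sqrt n$ implies $D_k^-\le\pi/2$. In that case $\langle D^-_k\rangle=D_k^-\ge c_1n^{-1/2}$, so $|r_k-r_{k+d}|\ge cn^{-1/2}$. If $d>c_0\sqrt n$, then $\lambda\ge c/n$, so $|r_k-r_{k+d}|\ge c/n$. We conclude by \eqref{eq:gl}.
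\end{proof}

\subsection{Decay of the affinity}

To survive, the killed chain must either reach a high level or stay below it for a long time. We estimate the two possibilities separately.

\begin{lemma}\label{lem:cross}
Let $M$ be large and $n\le M/2$. Then
\[
\bP_n(T_M<\zeta)\le
\begin{cases}
\e^{-c\sqrt M}&\text{if }d\le c_0\sqrt{M/2},\\
\e^{-cM}&\text{if }d\ge\sqrt M.
\end{cases}
\]
\end{lemma}

\begin{proof}
At each visit to $k-1$, the chain crosses edge $k$ with probability $pg_k$ and is killed with probability at least $p\ell_k$. By the strong Markov property, and with the convention $0/0=0$,
\begin{equation}\label{eq:prod}
\bP_n(T_M<\zeta)\le\prod_{M/2<k\le M}\frac{g_k}{g_k+\ell_k}.
\end{equation}

Let $d\le c_0\sqrt{M/2}$. There are at least $c\sqrt M$ disjoint windows contained in $(M/2,M]$ and starting at points $\lceil z_j\rceil$. By Lemma~\ref{lem:window}, each contains an index $k$ with $\ell_k\ge c/M$. There $\phi_k\le r_k\le CM^{-1/2}$, so
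\[
g_k\le\phi_k\big(\phi_k+|\phi_k-\phi_{k+d}|\big)\le C\big(M^{-1}+\sqrt{\ell_k/M}\big)\le C\ell_k.
\]
Each of these factors in \eqref{eq:prod} is at most $1-c$.

Let $d\ge\sqrt M$. By \eqref{eq:incr}, each of the sequences $D^\pm$ is monotone on $(M/2,M]$, with increments of exact order $\lambda'$ for some $\lambda'\in[c/M,CM^{-1/2}]$. So for $0<\epsilon<1$, the number of indices at which it is within $\epsilon$ of $\pi\Z$ is at most
\[
C(\lambda'M+1)(\epsilon/\lambda'+1)\le C(\epsilon+M^{-1/2})M.
\]
Fix $\epsilon$ small. By \eqref{eq:fold} and \eqref{eq:rphi}, at least $M/4$ indices satisfy $|\phi_k-\phi_{k+d}|\ge\epsilon/2$. By \eqref{eq:gl} the corresponding factors are at most $1-\ell_k\le1-c$.
\end{proof}

\begin{lemma}\label{lem:life}
Let $G=\sum_{t\ge0}B^t$. For $M$ large, put $T=M+\min(M^2,d^4)$. Then $\sum_{m\le M}G(n,m)\le CT$ for every $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}, every window $[i,i+K]$ with $n_0\le i\le M+1$ contains an edge $k$ with $\ell_k\ge c/T$. Call such an edge \emph{informative}. Call edge $k$ \emph{slow} if $\alpha_k<c_2/k$. By \eqref{eq:cell} we can take $c_2$ so small that every large slow edge is at distance less than $1/2$ from some $z_j$. Since $z_{j+1}-z_j\to\infty$, there is $n_1\ge n_0+K$ such that $[m-K,m+K+1]$ contains at most one slow edge whenever $m\ge n_1$.

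\emph{Step 1: $G(m,m)\le CT$ for $m\le M$.} The killed chain is the random walk on a network with a cemetery $\dagger$. Edge $k$ has conductance $\mu_kqg_k$, the edge from $k$ to $\dagger$ has conductance $\mu_kh_k$, and the total weight at $k$, loop included, is $\mu_k$. By Rayleigh's monotonicity principle \cite[Chapter~2]{LP16}, $G(m,m)/\mu_m$ is at most the resistance of any path from $m$ to $\dagger$.

If $m\ge n_1$, one of the windows $[m-K,m]$ and $[m+1,m+K+1]$ has no slow edge, and we choose an informative edge $k$ in it. If $m<n_1$, we choose an informative edge $k$ in $[n_1,n_1+K]$. In both cases the number of edges from $m$ to $k$ is bounded, and they all satisfy $\alpha_i\ge c/M$. For $m<n_1$ this follows from non-resonance. By \eqref{eq:gl} these edges satisfy $g_i+\ell_i\ge c/M$.

Move from $m$ towards edge $k$, stop in front of the first edge $i$ such that $i=k$ or $\ell_i\ge g_i$, and then jump to $\dagger$. The edges crossed have $g\ge c/M$, and the last site has $h\ge c/T$. The weights $\mu$ along the path are comparable to $\mu_m$. Its resistance is therefore at most $CT/\mu_m$.

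\emph{Step 2.} Since $G(n,m)\le G(m,m)$, Step 1 handles the boundedly many $m$ with $m<n_1$ or $|m-n|\le K$. For any other $m\le M$, choose an informative edge $k$ in $[m-K,m]$ if $n<m$, and in $[m,m+K]$ if $n>m$. The site $k$ lies between $n$ and $m$, so $G(m,n)\le G(k,n)$. By reversibility,
\[
G(n,m)\le\frac{\mu_m}{\mu_k}G(n,k)\le CT\,G(n,k)h_k.
\]
Each $k$ is used at most $2K+1$ times, and $\sum_kG(n,k)h_k=\bP_n(\zeta<\infty)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
By symmetry we may take $m=n+d$, and we may assume that $t$ is large. By Lemma~\ref{lem:life} and Markov's inequality, from any starting point the chain dies or leaves $[0,M]$ within time $CT$ with probability at least $1/2$. Iterating this and using \eqref{eq:FB},
\[
F_t(n,n+d)\le\bP_n(T_M<\zeta)+C\e^{-ct/T}.
\]
Take $M=\lceil t^{2/3}\rceil$ if $d\le t^{1/6}$, and $M=\lfloor t^{1/3}\rfloor$ otherwise. In both cases $T\le Ct^{2/3}$, and Lemma~\ref{lem:cross} bounds the first term by $\e^{-ct^{1/3}}$.
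\end{proof}

\subsection{Proof of Theorem~\ref{thm:pur}}

There are infinitely many photon numbers to rule out. The next lemma reduces them to polynomially many.

\begin{lemma}\label{lem:far}
For $t$ large and every $\omega$, one has $\sup_{m\ge t^6}L_t(m)\le C\max_{t^6\le m\le2t^6}L_t(m)$.
\end{lemma}

\begin{proof}
Let $J$ be the number of outcomes among $\omega_1,\dots,\omega_t$ with nonzero shift, and let $u=J/t$. Let $w$ be the product of the $t$ factors $p$ or $q$ which these outcomes contribute through \eqref{eq:py}. We have $|\alpha_{k+1}-\alpha_k|\le Ck^{-1/2}$, so $|\alpha_{m+i}-\alpha_m|\le Ct^{-2}$ for $m\ge t^6$ and $|i|\le t$. The function $v\mapsto v^J(1-v)^{t-J}$ is maximal on $[0,1]$ at $u$, hence
\[
L_t(m)\le w\,(\alpha_m+Ct^{-2})^J(1-\alpha_m+Ct^{-2})^{t-J}\le Cw\,u^J(1-u)^{t-J}.
\]
On $[t^6,2t^6]$ the sequence $\alpha$ moves by steps $O(t^{-3})$ and comes within $O(t^{-3})$ of both $0$ and $1$. So some $m'$ in this interval satisfies $|\alpha_{m'}-u|\le Ct^{-3}$. Each of $u$ and $1-u$ is either zero or at least $1/t$. Thus $L_t(m')\ge w(1-C/t)^tu^J(1-u)^{t-J}$.
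\end{proof}

Let $R_t(n)=\sup_{m\ne n}L_t(m)/L_t(n)$. Since $\E^n\sqrt{L_t(m)/L_t(n)}=F_t(n,m)$, Lemma~\ref{lem:far} and Proposition~\ref{prop:F} give, for $t$ large and $n\le t^{1/3}/3$,
\begin{equation}\label{eq:R}
\E^n\sqrt{R_t(n)}\le C\sum_{m\le2t^6,\ m\ne n}F_t(n,m)\le C\e^{-ct^{1/3}}.
\end{equation}
By the Borel--Cantelli lemma, $\pp^n$-almost surely $R_t(n)\le\e^{-ct^{1/3}}$ for large $t$, where $c$ does not depend on $n$.

For given $\omega$, at most one $n$ satisfies both $L_t(n)>0$ for all $t$ and $R_t(n)\to0$. Let $n_\infty(\omega)$ be this integer, or $0$ if there is none. Then $\pp^n(n_\infty=n)=1$, and (1) follows from \eqref{eq:bayes}. The second bound in (2) follows from $W_t^*W_t=L_t(N)$.

Every state $\varrho$ satisfies the Fuchs--van de Graaf inequality $\|\varrho-\fk k\|_1\le2\sqrt{1-\varrho(k)}$. By \eqref{eq:bayes}, on $\{n_\infty=n\}$ we therefore have
\[
\big\|\rho_t-\fk{N_t}\big\|_1\le2\sqrt{R_t(n)/\rho(n)}.
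\]
After decreasing $c$, this gives the first bound in (2). For (3), we use this inequality and \eqref{eq:R} when $n\le t^{1/3}/3$, and the trivial bound $2$ otherwise. The number of terms of the first kind is absorbed by decreasing $c$ again.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:inv}

\subsection{Uniqueness of the invariant measure}\label{ssec:uniq}

The measure $\nu_\beta$ is invariant because $P$ is $\mu$-reversible. Let $\nu$ be invariant with $m_\nu(0)<\infty$. By \eqref{eq:py}, $m_\nu=m_\nu P$. In particular $m_\nu(k)\ge q\alpha_{k+1}m_\nu(k+1)$, so all the $m_\nu(k)$ are finite. The current $\alpha_k(p\,m_\nu(k-1)-q\,m_\nu(k))$ through edge $k$ then vanishes, by induction on $k$. Thus $m_\nu$ is a multiple of $\mu$.

Fix $d\ge1$ and put $\psi_k(\rho)=\sqrt{\rho(k)\rho(k+d)}$. This function is homogeneous of degree one, so
\[
\Pi\psi_k(\rho)=\sum_y\psi_k(V_y\rho V_y^*)=\sum_n\psi_n(\rho)B(n,k).
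\]
Hence $\Psi(k)=\int\psi_k\,\dd\nu$ satisfies $\Psi=\Psi B$. By the Cauchy--Schwarz inequality, $\Psi(k)/\mu_k\le\sqrt{m_\nu(k)m_\nu(k+d)}/\mu_k$, and the right-hand side is a constant $A$. Reversibility gives
\[
\Psi(n)=\mu_n\sum_kB^t(n,k)\frac{\Psi(k)}{\mu_k}\le A\mu_nF_t(n,n+d),
\]
which tends to $0$ as $t\to\infty$. So $\nu$-almost every $\rho$ has a single nonzero diagonal entry, and is therefore a Fock state. Such a measure is determined by $m_\nu$, which proves (1).

\subsection{Reduction to the photon number}\label{ssec:red}

Put $v_t=\delta_0P^t$ and $\Delta_t=\|v_t-v_{t-1}\|_{\ell^1}$. The sequence $(\Delta_t)_t$ is non-increasing.

\begin{proposition}\label{prop:Delta}
For every $\beta\in\R$, one has $\Delta_t\le Ct^{-5/6}$.
\end{proposition}

Let us first deduce (2) and (3). The three-term recurrence of Karlin and McGregor \cite{KM59} gives polynomials $Q_n$ with $\delta_n=\delta_0Q_n(P)$. Comparing total masses shows that $Q_n(1)=1$. Dividing $Q_n(x)-1$ by $x-1$, we obtain
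\begin{equation}\label{eq:merge}
\|(\delta_n-\delta_0)P^t\|_{\ell^1}\le C_n\Delta_{t+1}\le C_nt^{-5/6}.
\end{equation}
Let $\hat\nu_t=\sum_k(m_\nu P^t)(k)\,\delta_{\fk k}$. Coupling $\rho_t$ with $\fk{N_t}$, Theorem~\ref{thm:pur} gives
\[
\cW_1(\nu\Pi^t,\hat\nu_t)\le C\e^{-ct^{1/3}}+2\sum_{n>t^{1/3}/3}m_\nu(n).
\]
Distinct Fock states are at distance $2$, so $\cW_1(\hat\nu_t,\hat\nu'_t)=\|(m_\nu-m_{\nu'})P^t\|_{\ell^1}$. Now (3) follows from \eqref{eq:merge}, and (2) from \eqref{eq:merge} and dominated convergence.

It remains to prove Proposition~\ref{prop:Delta}, for which we may assume that $t$ is large.

\subsection{The case $\beta<0$}

\begin{lemma}\label{lem:birth}
Let $S_i$ be the partial sums of independent geometric variables with values in $\{1,2,\dots\}$, and let $Z_t=\max\{i\ge0:S_i\le t\}$. Let $i^*$ be the first index with $\E S_i\ge t/4$. Then
\[
\|\mathrm{Law}(Z_t)-\mathrm{Law}(Z_{t-1})\|_{\ell^1}\le\frac4t+\frac4{\sqrt{1+4\Var S_{i^*}}}.
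\]
\end{lemma}

\begin{proof}
The process $Z$ is a pure birth chain, whose kernel is nonnegative and bidiagonal. Such a kernel preserves the set of vectors which are $\le0$ up to some index and $\ge0$ afterwards. The difference of the two laws belongs to this set for $t=1$, hence for all $t$. It has total mass zero and its tail sums are the numbers $\pp(S_i=t)$. Its norm is therefore $2\max_i\pp(S_i=t)$.

The law of $S_i$ is log-concave, as a convolution of log-concave laws. By \cite{BMM22}, any log-concave law on $\Z$ with variance $v$ gives mass at most $2/\sqrt{1+4v}$ to each point. This handles $i\ge i^*$. For $i<i^*$, the probabilities are non-decreasing from $0$ up to a mode, so that mode is at most $2\E S_i<t/2$. They are then non-increasing on $[t/2,t]$, and $\pp(S_i=t)\le2/t$.
\end{proof}

Let $\sigma_k=1/\alpha_k$ and $\Sigma_r(m)=\sum_{k=1}^m\sigma_k^r$. By \eqref{eq:cell}, for large $j$, the integer nearest to $z_j$ has $\sigma_k\ge cj^2$. The other $\sigma_k$ associated with the same $j$ have sum at most $Cj^2$. Therefore $\Sigma_2(m)\ge cm^{5/2}$ and, by the Cauchy--Schwarz inequality over the $O(\sqrt m)$ exceptional terms,
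\begin{equation}\label{eq:Sigma}
\Sigma_1(m)\le Cm^{3/2}+Cm^{1/4}\Sigma_2(m)^{1/2}\le C\,\Sigma_2(m)^{3/5}.
\end{equation}

We next describe the law of $X_t$ started from $0$. The function $u_t(k)=\pp^0(X_t\ge k)$ satisfies $u_t(0)=1$ and, for $k\ge1$, $u_0(k)=0$ and
\[
u_{t+1}(k)=(1-\alpha_k)u_t(k)+\alpha_k\big(p\,u_t(k-1)+q\,u_t(k+1)\big).
\]
So $u_t(k)$ is the probability that a dual chain started at $k$ hits $0$ by time $t$. At a site $i\ge1$, the dual chain waits for a geometric time of mean $\sigma_i$. It then steps down with probability $p>1/2$ and up with probability $q$.

Its passage time from $k$ to $0$ is a sum of independent passage times from $j$ to $j-1$, for $1\le j\le k$. Run these passages one after another in the order $j=1,2,\dots$, and call them \emph{stages}. Then $X_t$ has the law of the number of stages completed by time $t$.

Let $Y_1,Y_2,\dots$ be the successive waiting sites. Condition on this sequence and on its division into stages. The waiting times are then independent geometric variables with means $\sigma_{Y_i}$, and the number of completed stages is a fixed function of the number $Z_t$ of completed waiting times. Lemma~\ref{lem:birth} gives
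\begin{equation}\label{eq:DV}
\Delta_t\le\frac4t+\E\frac4{\sqrt{1+4\mathcal V}},\qquad \mathcal V=\sum_{i\le i^*}\sigma_{Y_i}(\sigma_{Y_i}-1),
\end{equation}
where $i^*$ is the first index with $\sigma_{Y_1}+\dots+\sigma_{Y_{i^*}}\ge t/4$.

Fix a small $\epsilon\in(0,1)$, and let $m$ be the least integer with $\Sigma_2(m)\ge\epsilon t^{5/3}$. The running maximum of $Y$ starts at $1$ and increases by steps of at most one. If it reaches $m$ by index $i^*$, all the sites $1,\dots,m$ have been visited. Since $m\le C\Sigma_2(m)^{2/5}$, in that case
\[
\mathcal V\ge\tfrac12(\Sigma_2(m)-m)\ge\tfrac14\epsilon t^{5/3}.
\]
Otherwise $A:=\sum_i\sigma_{Y_i}\one_{\{Y_i<m\}}\ge t/4$, and we now show that this is unlikely.

Write $A=\sum_{j<m}A_j$, where $A_j$ is the contribution of stage $j$. These variables are independent. The number $\kappa_j$ of steps in stage $j$ is a first passage time of a biased random walk, so $\E\e^{3b\kappa_j}\le C$ for some $b>0$. Stage $j$ waits only at sites of $[j,j+\kappa_j)$, and $\sigma_k\le t^{5/6}$ for $k<m$. Hence
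\[
A_j\le\kappa_jt^{5/6},\qquad A_j\le\kappa_j\sum_{k=j}^{m-1}\sigma_k\one_{\{\kappa_j>k-j\}}.
\]
With $b'=bt^{-5/6}$ we obtain
\[
\E\e^{b'A_j}\le1+b'\,\E\big[A_j\e^{b\kappa_j}\big]\le1+Cb'\sum_{k=j}^{m-1}\sigma_k\e^{-b(k-j)}.
\]
By \eqref{eq:Sigma}, $\E\e^{b'A}\le\exp(Cb'\Sigma_1(m-1))\le\exp(Cb'\epsilon^{3/5}t)$. For $\epsilon$ small this is at most $\e^{b't/8}$. Thus $\pp(A\ge t/4)\le\exp(-bt^{1/6}/8)$, and \eqref{eq:DV} gives $\Delta_t\le Ct^{-5/6}$.

\subsection{The case $\beta\ge0$}

Now $\mu$ is non-increasing. Let $P_{[t]}$ be the restriction of $P$ to $\{0,\dots,t\}$, a self-adjoint contraction of $\ell^2(\mu)$. We first show that
\begin{equation}\label{eq:gap}
P_{[t]}\ge-1+ct^{-2/3}.
\end{equation}
For real $f$ supported in $\{0,\dots,t\}$,
\[
\mathcal Q:=\langle f,(1+P)f\rangle_\mu\ge p\sum_{k\ge1}\mu_{k-1}\alpha_k(f_{k-1}+f_k)^2+2q\sum_{k\ge0}\mu_k(1-\alpha_k)f_k^2.
\]
Call $k\le t$ \emph{good} if $1-\alpha_k\ge t^{-1/3}$. The site $0$ is good. Any site which is not good has $\alpha_k\ge1/2$ and $|\cos\theta_k|\le t^{-1/6}$. Beyond a fixed index the increments of $\theta$ lie in $[ct^{-1/2},1]$. So runs of sites which are not good have length at most $Ct^{1/3}$. If $k'$ is the last good site $\le k$, then $|f_k|\le|f_{k'}|+\sum_{k'<i\le k}|f_{i-1}+f_i|$, whence
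\[
\mu_kf_k^2\le2\mu_{k'}f_{k'}^2+Ct^{1/3}\sum_{k'<i\le k}\mu_{i-1}(f_{i-1}+f_i)^2.
\]
Each $k'$ and each $i$ is used by at most $Ct^{1/3}$ values of $k$. Summing over $k$ gives $\|f\|_\mu^2\le Ct^{2/3}\mathcal Q$, which is \eqref{eq:gap}.

Write $\nabla v_u=v_{u+1}-v_u$. For $u\le t$, reversibility gives $v_u(k)=\mu_kP_{[t]}^u(k,0)$, and $v_u$ is supported in $\{0,\dots,t\}$. By the Cauchy--Schwarz inequality, the spectral theorem and \eqref{eq:gap}, for $r\in\{2,3\}$ and $t/2\le u\le t-3$,
\[
\|\nabla^rv_u\|_{\ell^1}\le\sqrt{t+1}\,\sup_{-1+ct^{-2/3}\le x\le1}|x|^u(1-x)^r\le Ct^{1/2-r}.
\]
Take $u=\lceil t/2\rceil$ and $h=\lceil t^{5/6}\rceil$. The discrete Taylor formula gives, in $\ell^1$,
\[
4v_{u+h}-v_{u+2h}-3v_u=2h\nabla v_u-h\nabla^2v_u+O(h^3t^{-5/2}).
\]
The left-hand side and the remainder are bounded. Hence $\Delta_t\le\|\nabla v_u\|_{\ell^1}\le Ct^{-5/6}$. This proves Proposition~\ref{prop:Delta} and Theorem~\ref{thm:main}.\qed

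\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

In this section $p>q$ and $d=m-n$, and constants may depend on $\rho,n,m$. From \eqref{eq:rphi} and $|r_k-r_{k+d}|\le\theta_{k+d}-\theta_k$ we get
\begin{equation}\label{eq:upper}
|\phi_k-\phi_{k+d}|\le C(k+1)^{-1/2},\qquad h_k\le C/(k+1).
\end{equation}
Let $\gamma_j$ be the distance from $z_j$ to $\Z$, and let $j_0$ be the first $j$ with $j^2\ge\eta+1+\xi$.

\subsection{Rational parameters}

If $\xi,\eta\in\Q$, the $z_j$ have bounded denominators, so non-resonance gives $\gamma_j\ge c$ for $j\ge j_0$. It also forces $\eta>0$. Consequently, for $k\ge1$,
\begin{equation}\label{eq:rat}
\alpha_k\ge c/k,\qquad 1-\alpha_k\ge e_k\ge c/k,\qquad\Sigma_1(k)\asymp k^{3/2}.
\end{equation}
Define
\[
H(k)=\sum_{i=1}^k\frac{1-(q/p)^i}{p-q}\,\sigma_i\asymp k^{3/2}.
\]
A direct computation gives $PH=H+1$. So $H(X_t)-H(X_0)-t$ is a martingale. By \eqref{eq:rat}, the conditional variance of its next increment is at most $C(1+X_t)\le C(1+H(X_t))^{2/3}$. By Jensen's inequality this has mean at most $C(1+t)^{2/3}$. We deduce that
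\begin{equation}\label{eq:LLN}
\Var H(X_t)\le Ct^{5/3},\qquad H(X_t)/t\to1\quad\text{almost surely},
\end{equation}
the second statement by the martingale strong law of large numbers.

\emph{Proof of (1).} Let $h=\lceil At^{5/6}\rceil$ with $A$ large. By \eqref{eq:LLN} and Chebyshev's inequality, the set $\{H\ge t+h/2\}$ has mass at most $1/4$ under $v_t$ and at least $3/4$ under $v_{t+h}$. Hence $1\le\|v_{t+h}-v_t\|_{\ell^1}\le h\Delta_{t+1}$. Since $\delta_0(P-1)=p\alpha_1(\delta_1-\delta_0)$, the Wasserstein distance in (1) equals $\Delta_{t+1}/(p\alpha_1)$.

\emph{Proof of (2).} Put
\[
\chi_k=\frac{(\alpha_k-\alpha_{k+d})^2}{\alpha_{k+d}(1-\alpha_{k+d})}.
\]
With $u=|\phi_k-\phi_{k+d}|$ we have $|\alpha_k-\alpha_{k+d}|\le u(u+\sin2\phi_{k+d})$. So \eqref{eq:upper} and \eqref{eq:rat} give $\chi_k\le C/(k+1)$. Moreover $\sum_yp_y(k)^2/p_y(k+d)=1+q\chi_k+p\chi_{k+1}$. Therefore
\[
\frac{L_t(n)}{L_t(m)}\prod_{i<t}\big(1+q\chi_{X_i}+p\chi_{X_i+1}\big)^{-1}
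\]
is a nonnegative $\pp^n$-martingale, and it is almost surely bounded. By \eqref{eq:LLN}, $X_i\ge ci^{2/3}$ for large $i$. It follows that $L_t(m)/L_t(n)\ge\e^{-Ct^{1/3}}$ for large $t$. Finally, on $\{n_\infty=n\}$,
\[
\big\|\rho_t-\fk{N_t}\big\|_1\ge\rho_t(m+s_t)=\rho_t(N_t)\,\frac{\rho(m)L_t(m)}{\rho(n)L_t(n)},
\]
and $\rho_t(N_t)\to1$.

\subsection{The lower bound in mean}

We prove (3) under the condition
\begin{equation}\label{eq:dio}
\sum_{j_0\le j\le J}\log(1/\gamma_j)=O(J),
\end{equation}
which clearly holds in the rational case.

Since $N_t$ differs from at least one of $n+s_t$ and $m+s_t$, \eqref{eq:bayes} and the Cauchy--Schwarz inequality give
\[
\E^\rho\big\|\rho_t-\fk{N_t}\big\|_1\ge\sum_{\omega_1,\dots,\omega_t}\min\big(\rho(n)L_t(n),\rho(m)L_t(m)\big)\ge c\,F_t(n,m)^2.
\]
Let $f$ solve $Bf=f$ with $f_0=1$. This equation reads $pg_{k+1}(f_{k+1}-f_k)=qg_k(f_k-f_{k-1})+h_kf_k$, with $g_0=0$. So $f$ is increasing and, by \eqref{eq:upper},
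\[
pg_{k+1}(f_{k+1}-f_k)=\sum_{i\le k}(q/p)^{k-i}h_if_i\le\frac{Cf_k}{k+1}.
\]
Using $1/g_k\le\sigma_k+\sigma_{k+d}$, then \eqref{eq:cell} and \eqref{eq:dio}, we find
\[
\log f_M\le C\sum_{k=1}^{M+d}\log\Big(1+\frac{\sigma_k}k\Big)\le C\sum_{j_0\le j\le C\sqrt M}\big(1+\log(1/\gamma_j)\big)\le C\sqrt M.
\]
By optional stopping, $\bP_n(T_M<\zeta)=f_n/f_M\ge\e^{-C\sqrt M}$ for $M>n$. Choose $M=\lfloor z_j\rfloor$ with $M\asymp t^{2/3}$. Then $B(M,M)\ge1-C/M$ by \eqref{eq:cell}. The chain survives if it reaches $M$ and then stays there for $t$ steps, so
\[
F_t(n,m)\ge\e^{-C\sqrt M}(1-C/M)^t\ge\e^{-Ct^{1/3}}.
\]

It remains to check \eqref{eq:dio} for almost every $\xi$, which is a standard second moment argument. Let $u=1/\xi$ range over a compact interval $U\subset(0,\infty)$. Below, $j$ runs over the integers $j\le J$ with $j^2-\eta\ge1$. The nonnegative function
\[
\varphi(x)=-\log|\sin\pi x|=\log2+\sum_{r\ge1}\frac{\cos2\pi rx}r
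\]
satisfies $\log(1/\gamma_j)\le\varphi((j^2-\eta)u)+\log\pi$. Expanding the square gives, for every $r\ge1$,
\[
\int_U\Big|\sum_j\e^{2\pi ir(j^2-\eta)u}\Big|^2\dd u\le CJ+C\sum_{j\ne j'}\frac1{|j^2-j'^2|}\le CJ.
\]
We use this for $r\le J^2$. For each $j$, the rest of the Fourier series has $L^2(U)$ norm at most $C/J$. Hence $\sum_j\big(\varphi((j^2-\eta)u)-\log2\big)$ has $L^2(U)$ norm at most $C\sqrt J\log J$. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{eq:dio} along $J=2^i$ for almost every $u$. Monotonicity extends it to all $J$.\qed

\section{Resonant cavities}\label{sec:res}

\subsection{A criterion for arbitrary parameters}

We now drop the non-resonance assumption. Removing the edges $k$ with $\alpha_k=0$ splits $\N$ into intervals, the \emph{Rabi sectors}. We call two distinct finite sectors $I$ and $I+d$ \emph{twins} if $\alpha_{k+d}=\alpha_k$ for all $k\in I$. For example, two sectors reduced to a point are twins; a system with two such sectors is called \emph{degenerate} \cite{BP09}. The role of twins as the obstruction to purification was found in \cite[Section~5]{BBP24}.

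\begin{theorem}\label{thm:res}
Let $\xi>0$, $\eta\ge0$ and $\beta\in\R$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(a)] There are no twin sectors.
\item[(b)] There is a random variable $n_\infty$ satisfying part (1) of Theorem~\ref{thm:pur} such that, for every $\rho$, $\|\rho_t-\fk{N_t}\|_1\to0$ $\pp^\rho$-almost surely.
\item[(c)] The invariant measures $\nu$ with $m_\nu(n)<\infty$ for all $n$ are exactly the measures $\sum_Ic_I\sum_{n\in I}\mu_n\delta_{\fk n}$, with one constant $c_I\ge0$ for each sector.
\item[(d)] $\cW_1(\nu\Pi^t,\nu'\Pi^t)\to0$ for all probability measures such that $m_\nu(I)=m_{\nu'}(I)$ for every sector $I$.
\end{enumerate}
Under these conditions, all the conclusions of Theorem~\ref{thm:pur} hold if and only if no sector is reduced to a point.
\end{theorem}

\begin{proof}
Let $I$ and $I+d$ be twins. The states $\frac12(\fk k+\fk{k+d})$, $k\in I$, form a finite invariant set on which $\Pi$ acts as $P$. They are at distance at least $1$ from all Fock states. This contradicts (b), (c) and (d).

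Assume (a). In Section~\ref{sec:pur}, non-resonance was used only in Step 1 of Lemma~\ref{lem:life}, for $m<n_1$. There one only needs the sites $m$ in the sector $I$ of the starting point $n$. If $I$ is infinite, that argument applies as it stands. If $I$ is finite and meets $[0,n_1)$, put
\[
\ell^*(d)=\max\{\ell_k:\ \min I\le k\le\max I+1\}.
\]
Then $\ell^*(d)>0$, since otherwise $I+d$ would be a twin of $I$. If $|I|\ge2$, then $\inf_d\ell^*(d)>0$, because $\alpha_{\min I}=0<\alpha_{\min I+1}$ whereas $\alpha_{k+1}-\alpha_k\to0$. In Step 1 we then move inside $I$ towards an edge realizing $\ell^*(d)$. If $I=\{n\}$, then $F_t(n,n+d)=(1-h_n)^t$ with $h_n>0$.

Thus $F_t(n,m)\to0$ for all $n\ne m$. If no sector is a point, Proposition~\ref{prop:F} holds in full, and so does Theorem~\ref{thm:pur}.

Since $F_t(n,m)\to0$, the countably many measures $\pp^n$ are mutually singular. So there is $n_\infty$ with $\pp^n(n_\infty=n)=1$ for all $n$. By \eqref{eq:bayes}, $\rho_t(n+s_t)=\pp^\rho(n_\infty=n\,|\,\cO_t)$, and martingale convergence gives (b).

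For (c) we repeat Section~\ref{ssec:uniq}. Now $m_\nu/\mu$ is constant on each sector. If $B^t(n,k)>0$, then $k$ is in the sector of $n$ and $k+d$ is in the sector of $n+d$. So $\Psi(k)/\mu_k$ is still bounded over the relevant $k$.

For (d), the coupling of Section~\ref{ssec:red} and (b) reduce the claim to $\|(\delta_n-\delta_m)P^t\|_{\ell^1}\to0$ for $n,m$ in the same sector. On a finite sector, $P$ is irreducible and aperiodic. On an infinite sector, the proof of \eqref{eq:merge} applies with $0$ replaced by $\min I$.

Finally let $\{n\}$ be a sector. Under $\pp^n$ only the outcomes $--$ and $++$ occur, and for every $m$
\[
(1-\max(\alpha_m,\alpha_{m+1}))^t\le L_t(m)/L_t(n)\le1.
\]
For $m_j=\lfloor z_j\rfloor$ the maximum is $O(j^{-2})$. Choose $\rho$ with $\rho(n)=1/2$ and $\rho(m_j)\asymp j^{-2}$ for large $j$. On $\{n_\infty=n\}$ we get $\|\rho_t-\fk{N_t}\|_1\ge\rho_t(m_t+s_t)\ge ct^{-2}$. So part (2) of Theorem~\ref{thm:pur} fails.
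\end{proof}

\subsection{Twin sectors}

Twins require at least two resonances, hence $\xi,\eta\in\Q$. It is shown in \cite{BBP24} that there are none when $\eta=0$.

\begin{proposition}\label{prop:twins}
\begin{enumerate}
\item For any $\xi,\eta$ there are at most finitely many pairs of twins.
\item If $\xi\le1$ there are no twins. So (b)--(d) then hold for all $\eta\ge0$ and $\beta\in\R$.
\item If Schanuel's conjecture is true, twins are reduced to points. So (b)--(d) then hold exactly when the system is not degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $I$ and $I+d$ are twins, then $\ell_k=0$ on $I$. By Lemma~\ref{lem:window}, $I$ contains no window $[n,n+K]$ with $n\ge n_0$. When there are infinitely many sectors, their lengths tend to infinity. This leaves finitely many choices for $I$, each with finitely many twins.

(2) Let $I$ and $I+d$ be twins and let $n=\max I+1$. Then $n=z_b$ and $n+d=z_{b'}$ for some integers $b'>b\ge1$. As $\min I+d$ is a resonance,
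\[
0\le\min I\le z_{b'-1}-d=n-\frac{2b'-1}\xi\le z_{b-1}-2,
\]
where $z_{b-1}=n-(2b-1)/\xi$. In particular $(b-1)^2>\eta$, so $b\ge2$ and $z_{b-1}\le n-3$. Let $k$ be an integer nearest to $z_{b-1}$. Then $k-1,k,k+1$ lie in $I\setminus\{\min I\}$, and their translates by $d$ lie strictly between $z_{b'-1}$ and $z_{b'}$. Euler's product for the sine gives $\alpha_k=\pi^2\xi k\prod_{j\ge1}(1-x_k/j^2)^2$, hence
\[
\frac{\alpha_{k-1}\alpha_{k+1}}{\alpha_k^2}=\Big(1-\frac1{k^2}\Big)\prod_{j\ge1}\Big(1-\frac1{(k-z_j)^2}\Big)^2.
\]
With $k+d$ in place of $k$, every factor is less than $1$. At $k$, the first factor is at least $3/4$ and the factor $j=b-1$ is at least $9$. For $|j-(b-1)|=i\ge1$ we have $|k-z_j|\ge i(i+2)-\frac12$, and $2\sum_{i\ge1}(i(i+2)-\frac12)^{-2}<\frac25$. So the ratio at $k$ is at least $\frac34\cdot9\cdot(\frac35)^2>1$. This contradicts the equality of the two ratios.

(3) Let $I$ and $I+d$ be twins of length $D\ge2$. The numbers $y_i=x_{\min I+d+i}$, $0\le i\le D$, form a rational arithmetic progression, and $y_0,y_D$ are perfect squares. Some $y_i$ with $0<i<D$ has an irrational square root. Indeed, for $D=2$ the number $2y_1$ is an integer, so a rational root would be an integer and would give a resonance. For $D\ge3$, we use the theorem of Fermat and Euler that no four distinct rational squares are in arithmetic progression \cite{Mor69}.

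Put $y=y_i$ and $x=x_{\min I+i}$. Then $\eta<x<y$ and
\begin{equation}\label{eq:twin}
(1-\eta/x)\sin^2(\pi\sqrt x)=(1-\eta/y)\sin^2(\pi\sqrt y).
\end{equation}
Suppose that $1,\sqrt x,\sqrt y$ are linearly dependent over $\Q$. Then $\sqrt x\in\Q$, or $\sqrt x=r\sqrt y$ with $r\in\Q\cap(0,1)$. In both cases \eqref{eq:twin} makes $\e^{i\pi\sqrt y}$ algebraic. This contradicts the Gelfond--Schneider theorem \cite{Wal00}, by which $\e^{i\pi u}$ is transcendental for algebraic irrational $u$.

So $i\pi,i\pi\sqrt x,i\pi\sqrt y$ are linearly independent over $\Q$. Schanuel's conjecture \cite{Wal00} asserts that these three numbers and their exponentials then generate a field of transcendence degree at least three. It would follow that $\e^{i\pi\sqrt x}$ and $\e^{i\pi\sqrt y}$ are algebraically independent, which contradicts \eqref{eq:twin}.
\end{proof}

\begin{remark}
Part (3) is the only conditional statement of the paper. It is needed only for rational $\xi>1$ and rational $\eta>0$. For sectors of length two, being twins amounts to the single equation \eqref{eq:twin}, and we have not been able to exclude it unconditionally.
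\end{remark}

\end{document}
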